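\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\MMSE}{\mathsf{MMSE}}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\title{The Exact Rank--Degree Threshold of Tensor Decomposition\\ for Low-Degree Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T \in (\RR^n)^{\otimes k}$ be a sum of $r$ random rank-1 terms whose components are drawn from the hypercube, with one term given weight $1+\delta$. Wein showed that polynomials of logarithmic degree can estimate the heavy component when $r \ll n^{k/2}$, and that polynomials of degree $D$ cannot when $r \gtrsim n^{k/2}D^{k+4}$. The true trade-off is expected to be $n^{k/2}D^{k/2-1}$. A lower bound of this order was recently reported for $k \in \{3,4\}$ and $D \le n^{1/3}$.

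We determine the threshold exactly, including its leading constant, for every $k \ge 3$ and every degree from $C\log n$ to $o(n)$. For $\log n \ll D \ll n$, the degree-$D$ mean squared error jumps from $0$ to $1$ at
\[ r = (1+o(1))\,(1+\delta)^2\,\frac{(kn)^{k/2}}{k!}\Big(\frac De\Big)^{k/2-1}. \]
The lower bound also holds for Gaussian components. It extends to the equal-weight model, where it shows that low-degree polynomials cannot tell rank $r$ from rank $r+1$.
\end{abstract}

\section{Introduction}

Many methods for learning latent variable models work by estimating a moment tensor and splitting it into rank-1 terms; see~\cite{AGHKT}. The underlying task is to recover vectors $a_1,\ldots,a_r \in \RR^n$ from $\sum_j a_j^{\otimes k}$. Throughout, $k \ge 3$ is fixed and $n \to \infty$. Generic components are identifiable up to rank of order $n^{k-1}$~\cite{COV}. For random components and $k \in \{3,4\}$, polynomial-time algorithms reach rank $n^{k/2}$ up to logarithmic factors~\cite{MSS,DdLST}, and none is known to go substantially further.

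\paragraph{Statistical-computational gaps.}
One would like to know how the cost of decomposition grows as $r$ moves across the gap from $n^{k/2}$ to $n^{k-1}$. Tensor PCA has a smooth trade-off between signal strength and runtime~\cite{WEM,KWB}. Jha, Mazzali, and Xu~\cite{JMX} recently found an analogue for decomposition. For $k \in \{3,4\}$, their algorithm runs in time $n^{\tilde O(\ell)}$ and handles rank $n^{k/2}\ell^{k/2-1}/\mathrm{polylog}(n)$.

\paragraph{The LDP framework.}
The low-degree polynomial (LDP) framework~\cite{Hop,KWB,SW22} measures the complexity of an estimator by its degree $D$, which heuristically corresponds to runtime $\exp(\tilde\Theta(D))$. Wein~\cite{Wein} brought tensor decomposition into this framework and located the onset of hardness at $r \approx n^{k/2}$. We find the degree that is needed at each rank in the gap, up to a factor $1+o(1)$.

\subsection{Largest Component Recovery}

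We use the model of~\cite{Wein}. For $J \subseteq [n]$, write $a^J := \prod_{i \in J}a_i$.

\begin{problem}[Largest component recovery]\label{prob:largest}
Let $a_1,\ldots,a_r$ be independent and uniform on $\{\pm1\}^n$, and let $\beta = 1+\delta$. Given
\begin{equation}\label{eq:T}
T = \beta\, a_1^{\otimes k} + \sum_{j=2}^r a_j^{\otimes k},
\end{equation}
estimate $a_1^J$, where $J = \{1,\ldots,q\}$ with $q=1$ for odd $k$ and $q = 2$ for even $k$.
\end{problem}

\noindent For even $k$ the sign of $a_1$ cannot be identified, so we use the product of two coordinates, a formulation suggested in~\cite{Wein}. Performance is measured by
\[ \MMSE_{\le D} := \inf_{\deg f \le D} \EE\big[(f(T) - a_1^J)^2\big] \in [0,1]. \]

\subsection{Main Results}

Define
\[ r_0(m) := \frac{(kn)^{k/2}}{k!}\Big(\frac me\Big)^{k/2-1}, \qquad r^*(D) := (1+\delta)^2\, r_0(D)\, n^{-q/(2D)}. \]
The last factor is $1-o(1)$ when $D/\log n \to \infty$.

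\begin{theorem}\label{thm:main}
Fix $k \ge 3$, $\delta > 0$, and $\epsilon \in (0,1)$. In Problem~\ref{prob:largest}, let $D = D_n$ satisfy
\[ \frac{k \log n}{\log(1+\delta)} \le D = o(n). \]
\begin{itemize}
\item (``Easy'') If $r \le (1-\epsilon)\,r^*(D)$ then $\MMSE_{\le D} \to 0$.
\item (``Hard'') If $r \ge (1+\epsilon)\,r^*(D)$ then $\MMSE_{\le D} \to 1$.
\end{itemize}
The second statement holds for every $D \to \infty$ with $D = o(n)$, and also for $a_j \sim \mathcal N(0,I_n)$.
\end{theorem}

\noindent Solving for $D$ gives the following.

\begin{corollary}
Suppose $r = \omega(n^{k/2}(\log n)^{k/2-1})$ and $r = o(n^{k-1})$, and let
\[ D^* := e\left(\frac{k!\; r}{(1+\delta)^2 (kn)^{k/2}}\right)^{2/(k-2)}. \]
For each fixed $\epsilon \in (0,1)$, we have $\MMSE_{\le (1-\epsilon)D^*} \to 1$ and $\MMSE_{\le (1+\epsilon)D^*} \to 0$. For $k=3$ the critical degree is $D^* = 4e\,r^2/(3(1+\delta)^4 n^3)$.
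\end{corollary}

To address the model in which all weights are equal, Wein~\cite{Wein} proposed proving hardness of testing rank $r$ against rank $r+1$. Our method does this. Let $\mathbb Q_r$ be the law of $\sum_{j=1}^r (a_j^{\otimes k} - \EE a_j^{\otimes k})$; the centering has no effect for odd $k$. Let
\[ \Adv_{\le D} := \sup_{\deg f \le D} \frac{\EE_{\mathbb Q_{r+1}} f}{\sqrt{\EE_{\mathbb Q_r} f^2}}. \]

\begin{theorem}\label{thm:test}
Fix $k \ge 3$ and $\epsilon > 0$, and let the components be uniform on $\{\pm1\}^n$ or standard Gaussian. If $D \to \infty$, $D = o(n)$, and $r \ge (1+\epsilon)\, r_0(D)$, then $\Adv_{\le D}^2 = 1 + O(D^{-1/2})$.
\end{theorem}

\noindent In other words, adding one component shifts the mean of any degree-$D$ polynomial by a vanishing number of standard deviations.

\subsection{Discussion}

\paragraph{Earlier bounds for decomposition.}
Wein~\cite{Wein} proved failure for $r \ge C n^{k/2}D^{k+4}$, and success at degree $D = \Theta(\log n)$ for $r \le c\,n^{k/2}D^{-27k}$. Remark~1.2 of~\cite{JMX} reports an AI-generated, Lean-certified improvement: failure for $r \gtrsim n^{k/2}D^{k/2-1}$, provided $k \in \{3,4\}$ and $D \le n^{1/3}$. To our knowledge this is the strongest earlier lower bound. Theorem~\ref{thm:main} removes both restrictions, identifies the constant, and matches it from above. Our upper bound does not subsume the algorithm of~\cite{JMX}, which recovers all components of an equal-weight tensor.

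\paragraph{Tensor PCA.}
For a spike in independent Gaussian noise, lower bounds with the analogous trade-off are known for testing~\cite{KWB} and estimation~\cite{KMW,FS}. Buckser and Wein~\cite{BW} match the testing bound up to a constant. As here, they need a separate construction for $D \ge \sqrt n$. These results rely on independent noise entries, which~\eqref{eq:T} does not have.

\paragraph{Interpretation.}
Our theorems concern polynomials. As noted in~\cite{Wein}, the noiseless hypercube model admits fragile arithmetic algorithms, so the lower bounds are evidence of hardness only in the presence of some noise. They remain valid if independent noise is added, by Jensen's inequality.

\subsection{Proof Techniques}

\subsubsection{Lower bound}

We exhibit a random variable of small norm that has the same inner product as $a_1^J$ with every degree-$D$ polynomial. This is the duality method of Sohn and Wein~\cite{SW25}. Our certificate is a generating-function version of the left inverse in~\cite{Wein}, and is also related to the cumulant bound of~\cite{SW22}. It comes from inverting the map that sends an exponential tilt of one component to its moments.

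As is usual for inverse series, the coefficients are sums over trees. Wick's formula turns them into sums over graphs, in the spirit of~\cite{KMW}, where each graph is weighted by its number of nested families of small cuts. Up to subexponential factors, $r_0(m)^m$ counts the labeled graphs on $m$ vertices, modulo vertex order. The main work is to show that the squared weights add only a factor $e^{o(m)}$.

\subsubsection{Upper bound}

Wein's estimator is a tensor network with distinct edge labels on one expander. We average such networks over all well-connected regular graphs, which gains the factor $D^{k/2-1}$. This suffices for $D < \sqrt n$.

At higher degree, a nearly homogeneous polynomial amplifies small fluctuations in the effective signal strength. We cancel them with a signed combination of networks of different sizes, a form of Richardson extrapolation. This is possible because the Fourier coefficients are built from rational functions of the size, which we control by a contour integral.

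\subsection{Future Directions}

\begin{itemize}
\item {\bf Other models:} We do not treat spherical components, or the arbitrary weights allowed in the general bounds of~\cite{Wein}. Our upper bound is only for the hypercube with $\delta > 0$, so we do not show that the constant in Theorem~\ref{thm:test} is optimal.
\item {\bf The endpoints:} The exact threshold remains open for $D = \Theta(n)$, and for $D$ below $k\log n/\log(1+\delta)$.
\end{itemize}

\section{General Setting and Results}

We write $(x)_m := x(x-1)\cdots(x-m+1)$ and $[x]_+ := \max\{x,0\}$.

\begin{theorem}[Lower bound]\label{thm:lower}
For $k \ge 3$ and $\epsilon > 0$ there are $c, C > 0$ such that the following holds whenever $1 \le D \le c\min\{n,r\}$, for hypercube or Gaussian components.
\begin{itemize}
\item[(a)] For any $\beta \ge 1$ and $q \in \{1,2\}$,
$\displaystyle\ \MMSE_{\le D} \ge 1 - C n^{-q/2}\sum_{m=1}^D \Big(\frac{(1+\epsilon)\beta^2 r_0(m)}{r}\Big)^m$.
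\item[(b)] $\displaystyle \Adv_{\le D}^2 \le \exp\Big(C\sum_{m=1}^D \Big(\frac{(1+\epsilon)\, r_0(m)}{r}\Big)^m\Big)$.
\end{itemize}
Both bounds still hold if the corresponding tensors of orders $1,\ldots,k-1$ are also observed.
\end{theorem}

\begin{theorem}[Upper bound]\label{thm:upper}
In Problem~\ref{prob:largest}, fix $\beta > 1$ and $\epsilon \in (0,1)$. If $\beta^D \ge n^k$, $D = o(n)$, and $r \le (1-\epsilon)r^*(D)$, then $\MMSE_{\le D} \to 0$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:test}]
The easy case is Theorem~\ref{thm:upper}. In the other cases $r = \Omega(n)$, so Theorem~\ref{thm:lower} applies with $\epsilon/2$ in place of $\epsilon$. Let $\omega = (1+\epsilon/2)/(1+\epsilon) < 1$. Part (a) gives
\[ 1 - \MMSE_{\le D} \le C\sum_{m=1}^D n^{-\frac q2(1-m/D)}\,\omega^m, \]
which tends to $0$ by dominated convergence. In part (b), the sum is at most $\sum_m (m/D)^{1/2}\omega^m = O(D^{-1/2})$.
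\end{proof}

\section{Proof of Theorem~\ref{thm:lower}: Lower Bound}

\subsection{Setup}

We prove both parts together. For part (b) we set $q = 0$, $J = \emptyset$, and $\beta = 1$.

Let $a$ be a single random component. A \emph{word} is a tuple $I$ of \emph{letters} from $[n]$. In the Gaussian case let $h_I(a) = \prod_i \mathrm{He}_{m_i}(a_i)$, where $m_i$ is the multiplicity of $i$ in $I$ and $\mathrm{He}$ denotes the monic Hermite polynomials. In the hypercube case let $h_I(a) = \prod_{i \in I}a_i$ if the letters are distinct, and $h_I = 0$ otherwise. Let $V$ be the span of the $h_I$ with $1 \le |I| \le k$. Let $\Pi$ be the orthogonal projection onto $V \oplus \RR$, the polynomials of degree at most $k$. We use three facts.
\begin{itemize}
\item[(W1)] The functions $h_I/\sqrt{|I|!}$ with $1 \le |I| \le k$ form a Parseval frame for $V$. Words of different lengths give orthogonal functions.
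\item[(W2)] $\EE[a^J h_I]$ is $1$ if $I$ is an ordering of $J$, and $0$ otherwise.
\item[(W3)] $\prod_v h_{I_v} = \sum_M \varepsilon_M h_{I(M)}$ with $\varepsilon_M \in \{0,1\}$. Here $M$ ranges over partial matchings of positions that join equal letters in different words, and $I(M)$ is the word of unmatched letters.
\end{itemize}
For Gaussians, (W3) is Wick's formula, with all $\varepsilon_M = 1$~\cite[Theorem~3.15]{Janson}. On the hypercube a nonzero product is a single term, obtained by pairing up as many equal letters as possible.

Let $X(a)$ list an orthonormal basis of $V$. We identify $\mu \in V$ with its coordinate vector, so $\mu(a) = \langle \mu, X(a)\rangle$. In part (a), all tensors of order at most $k$ are affine functions of
\[ Y := \beta X(a_1) + \sum_{j=2}^r X(a_j). \]
In part (b), the centered tensors are linear functions of $Y := \sum_j X(a_j)$. It is therefore enough to consider polynomials in $Y$.

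\subsection{Constructing the Certificate}

We work with formal power series in $\mu \in V$ whose coefficients are polynomials in $a$. Let $\Phi(x) = e^x - 1 - x$. The recursion
\begin{equation}\label{eq:p}
p = \mu - \Pi\,\Phi(p)
\end{equation}
determines a unique series $p = p(\mu)$ with $p(0) = 0$. Equivalently, $p$ has coefficients in $V \oplus \RR$ and $\Pi e^p = 1+\mu$. Put $\theta := p - \EE p$. Then
\begin{equation}\label{eq:tilt}
\theta = \mu + O(\mu^2), \qquad \EE[X e^\theta]/\EE[e^\theta] = \mu.
\end{equation}
Define
\[ g(\mu) := \frac{\EE[a^J e^{\beta\theta}]}{\EE[e^{\beta\theta}]} \quad (q \ge 1), \qquad\qquad g(\mu) := \EE[e^\theta] = e^{-\EE p} \quad (q = 0). \]
Write $g(\mu) = \sum_m g_m(\mu,\ldots,\mu)/m!$, where $g_m$ is a symmetric $m$-linear form with Hilbert--Schmidt norm $\|g_m\|$.

\begin{lemma}\label{lem:cert}
If $D < r$, then $1-\MMSE_{\le D}$ (for $q \ge 1$) and $\Adv_{\le D}^2$ (for $q = 0$) are at most
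\[ \sum_{m=0}^D \frac{\|g_m\|^2}{m!\,(r-D)^m}. \]
\end{lemma}

\begin{proof}
Let $r' = r-1$ if $q \ge 1$, and $r' = r$ if $q=0$. With $j_1,\ldots,j_m$ ranging over the $r'$ components $a_2,\ldots,a_r$ or $a_1,\ldots,a_r$ respectively, set
\[ w := \sum_{m=0}^D \frac{1}{(r')_m}\sum_{j_1 < \cdots < j_m} g_m\big(X(a_{j_1}),\ldots,X(a_{j_m})\big). \]
The summands are orthogonal, so $\EE w^2 = \sum_{m \le D}\|g_m\|^2/(m!\,(r')_m)$. By independence and~\eqref{eq:tilt},
\[ \EE[w\, e^{\langle\theta,Y\rangle}] = \EE[e^{\langle\theta,Y\rangle}]\sum_{m=0}^D \frac{g_m(\mu,\ldots,\mu)}{m!}. \]
The series $\EE[e^{\langle\theta,Y\rangle}]\,g(\mu)$ equals $\EE[a_1^J e^{\langle\theta,Y\rangle}]$ when $q \ge 1$. When $q = 0$, it equals the moment generating function of $Y$ with $r+1$ components.

The change of variables $\mu \mapsto \theta$ is invertible, so the two series agree up to degree $D$ in $\theta$. Hence, for every $f$ of degree at most $D$, the quantity $\EE[wf(Y)]$ equals $\EE[a_1^J f(Y)]$ or the mean of $f$ with $r+1$ components, respectively. By Cauchy--Schwarz it is at most $(\EE w^2\,\EE f^2)^{1/2}$. This proves the claim for $q = 0$. For $q \ge 1$ it gives $\EE(f-a_1^J)^2 \ge 1 - \EE w^2$.
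\end{proof}

\subsection{Unravelling the Recursion}

\begin{definition}[Diagram]
A \emph{diagram} $G$ on $[m]$ gives each vertex $v$ a number $k_v \in [k]$ of ordered positions. It singles out a list of $q$ distinct positions, the \emph{legs}. The other positions are matched into \emph{edges}, with no edge inside a single vertex. Let $\cc(G)$ be the number of connected components, and put
\[ \Delta := \sum_v (k-k_v), \qquad \wt(G) := \prod_v \frac{1}{k_v!}. \]
For $B \subseteq [m]$, let $\partial B$ be the set of positions in $B$ that are not matched within $B$.
\end{definition}

\begin{definition}[Hierarchy]
A \emph{hierarchy} on $B$ is a family of nonempty subsets of $B$, pairwise nested or disjoint, that contains $B$ and all singletons. Members of size at least two are \emph{nodes}. Each node is partitioned by its \emph{children}, the maximal members properly contained in it. A hierarchy on $[m]$ \emph{fits} $G$ if every member $B$ has $|\partial B| \le k$. Let $H(G)$ be the number of hierarchies that fit $G$.
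\end{definition}

Let $S = (I_1,\ldots,I_m)$ be a list of words of lengths $k_v \in [k]$. Write $G \sim S$ if $G$ has these lengths, each edge joins equal letters, and the $i$th leg carries the letter $i$. Put
\[ N(S) := \sum_{G \sim S}H(G), \qquad g_S := g_m(h_{I_1},\ldots,h_{I_m}). \]
By (W1), $\|g_m\|^2 = \sum_S g_S^2/\prod_v k_v!$.

\begin{lemma}\label{lem:tree}
For $m \ge 1$ we have $|g_S| \le 2\beta^m N(S)$.
\end{lemma}

\begin{proof}
Substitute $\mu = \sum_v x_v h_{I_v}$. A subscript $B$ will denote the coefficient of $\prod_{v \in B}x_v$, so $g_S$ is the coefficient $g_{[m]}$. Let $P := \beta\theta - \log\EE e^{\beta\theta}$. Since $\EE e^P = 1$, we have $P = \beta\theta - \EE\Phi(P)$. Thus $p_{\{v\}} = h_{I_v}$ and $P_{\{v\}} = \beta h_{I_v}$, and for $|B| \ge 2$,
\[ p_B = -\Pi\sum \prod_i p_{B_i}, \qquad P_B = \beta(p_B - \EE p_B) - \EE\sum\prod_i P_{B_i}. \]
Both sums are over partitions $\{B_i\}$ of $B$ into at least two parts.

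We claim that $p_B$ and $\beta^{-|B|}P_B$ each have the form $\sum_{\cF,M}\varepsilon_{\cF,M}\,h_{I(M)}$ with $|\varepsilon_{\cF,M}| \le 1$. Here $\cF$ is a hierarchy on $B$, and $M$ is a matching as in (W3) under which each member of $\cF$ has at most $k$ positions not matched within it. Such a pair $(\cF,M)$ decomposes uniquely into the partition of $B$ into children, a pair for each child, and a matching between leftover positions of different children. So the claim follows by induction from (W3). In the formula for $P_B$, the first term supplies only nonempty words $I(M)$, and the second only the empty word.

For $q \ge 1$ we have $g = \EE[a^Je^P]$, so
\[ g_S = \EE[a^JP_{[m]}] + \EE\Big[a^J\sum\prod_i P_{B_i}\Big]. \]
By (W2) and (W3), each of the two terms is at most $\beta^mN(S)$ in absolute value. For $q = 0$ we have $g_S = -\EE p_{[m]} + \sum\prod_i(-\EE p_{B_i})$, and the same bound applies.
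\end{proof}

\subsection{Excluding Disconnected Terms}

Join two words of $S$ if they share a letter, and let $\cc(S)$ be the number of resulting components. Call $S$ \emph{linked} if $\cc(S) \le \Delta+2$. Define
\[ \Sigma_m := \frac1{m!}\sum_{S \text{ linked}}\frac{N(S)^2}{\prod_v k_v!}, \]
where $S$ ranges over lists of $m$ words.

\begin{lemma}\label{lem:linked}
If $q \ge 1$ then $g_0 = 0$ and $\|g_m\|^2/m! \le 4\beta^{2m}\Sigma_m$. If $q = 0$ then for all $x > 0$,
\[ \sum_{m=0}^D \frac{\|g_m\|^2}{m!}\,x^m \le \exp\Big(4\sum_{m=1}^D\Sigma_m x^m\Big). \]
\end{lemma}

\begin{proof}
Call a component of $S$ \emph{free} if its words all have length $k$ and contain no letter of $J$. Write $\mu = \mu'+\mu''$, where $\mu''$ collects the words of one free component. The series $p(\mu')$ and $p(\mu'')$ depend on disjoint sets of coordinates of $a$. Therefore
\[ \Pi\, e^{p(\mu')+p(\mu'')} = \Pi\big[(1+\mu')(1+\mu'')\big] = 1+\mu'+\mu'', \]
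where the last step holds because $\mu'\mu''$ involves only words longer than $k$. By uniqueness, $p(\mu) = p(\mu')+p(\mu'')$.

If $q \ge 1$, this gives $g(\mu) = g(\mu')$. So $g_S = 0$ unless $S$ has no free component, in which case $\cc(S) \le \Delta+q$. Now apply Lemma~\ref{lem:tree}.

If $q=0$, it gives $g(\mu) = g(\mu')g(\mu'')$. So $g_S$ factors over the free components and the union of the other components, and each of these pieces is linked. By Lemma~\ref{lem:tree}, $\|g_m\|^2$ is at most the sum, over set partitions of $[m]$, of $\prod_B 4\,|B|!\,\Sigma_{|B|}$. The exponential formula finishes the proof.
\end{proof}

\subsection{Counting Hierarchies}

Fix a small $\gamma \in (0,1/2)$. For the rest of this section, $O(\cdot)$ depends only on $k$, and $C$ denotes constants depending only on $k$ and $\gamma$. We will use the bound
\begin{equation}\label{eq:binom}
\binom{A+B}{B} \le \gamma^{-B}(1-\gamma)^{-A}.
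\end{equation}
The left side counts the vectors of $A$ nonnegative integers with sum at most $B$.

Consider a hierarchy that fits $G$. Two children of a node are \emph{adjacent} if an edge of $G$ joins them. A node is \emph{tight} if its children form a connected graph. It is \emph{loose} if it has exactly two children and they are not adjacent. Let $H_{s,\ell}(G)$ count the fitting hierarchies with $s$ tight nodes, $\ell$ loose nodes, and no other nodes. We write $t = s+\ell$, so $t \le m-1$.

\begin{lemma}\label{lem:fixed}
Let $G$ be a diagram on $m \ge 2$ vertices.
\begin{itemize}
\item[(i)] $H(G) \le \sum_{s,\ell}2^t H_{s,\ell}(G)$.
\item[(ii)] $H_{s,\ell}(G) = 0$ unless $k\ell \le ks + \Delta - [s-\cc(G)]_+$.
\item[(iii)] $H_{s,\ell}(G) \le e^{O(\gamma m)}\,C^t\,m^\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose a node $B$ is not tight. Let $B'_1,\ldots,B'_j$ be the unions of the connected groups of its children. Add all sets $B'_i$ and $B'_1 \cup\cdots\cup B'_i$ to the hierarchy. Their boundaries are contained in $\partial B$, so the hierarchy still fits. After doing this at every node that is not tight, all nodes are tight or loose. The original hierarchy is recovered by choosing a subset of the nodes.

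(ii) Let $\psi(B) := k - |\partial B| \in [0,k]$, so that the singletons have total $\psi$ equal to $\Delta$. At a loose node, $\psi$ equals the sum over the children minus $k$. At a tight node, $\psi$ exceeds the sum over the children by at most $k-1$ if $\partial B \ne \emptyset$, and by at most $k$ otherwise. Let $s_0$ be the number of tight nodes with $\partial B = \emptyset$. Telescoping gives
\[ 0 \le \psi([m]) \le \Delta - k\ell + ks - (s-s_0). \]
For a tight node $B$ with $\partial B = \emptyset$, choose an edge between two of its children. Then $B$ is the smallest member containing the component of $G$ in which that edge lies. So $s_0 \le \cc(G)$, and (ii) follows.

(iii) Order $[m]$ so that every member of the hierarchy is an interval. For each loose node, add an edge from the last vertex of its left child to the first vertex of its right child. Call the resulting graph $G^+$. In $G^+$ every node is connected, and at most $k+2$ edges leave it. The number of possible sets of added edges is at most $m^{2\ell}/\ell! \le m^\ell e^{\gamma m}\gamma^{-\ell}$.

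Now fix $G^+$. Let $\dep(v)$ be the number of nodes containing the vertex $v$, and let $\dep(e)$ be the number of nodes containing both ends of the edge $e$. There are at most $(k+2)m$ incidences $v \in e$. The differences $\dep(v)-\dep(e)$ are nonnegative, and their sum is at most $(k+2)t$.

These differences determine $\dep$, because $G^+$ is connected and $\min_e\dep(e) = 1$. In turn $\dep$ determines the hierarchy: the nodes at level $j$ are the components of the graph formed by the edges with $\dep(e) \ge j$. Apply~\eqref{eq:binom}.
\end{proof}

The bound in (iii) holds for every diagram. On average, each node costs a power of $m$.

\begin{lemma}\label{lem:average}
Let $m \ge 2$ and $z \ge k/\gamma$, and let $H_t(G)$ count the fitting hierarchies with $t$ nodes. Then
\[ \frac1{m!}\sum_G \wt(G)\,z^{-\Delta}H_t(G) \le e^{O(\gamma m)}\,C^t\,m^{-t/2}\Big(\frac{k^{k/2}}{k!}\Big)^m m!^{\,k/2-1}. \]
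\end{lemma}

\begin{proof}
Summing $\wt(G)z^{-\Delta}$ over the lengths $(k_v)$ gives at most $(k!\,(1-k/z))^{-m}$. Fix the lengths and a hierarchy, and build the diagram from the bottom up. At a node with $d$ children there are at most $kd$ open positions. We leave at most $k$ of them open and match the rest. The number of ways to do so is at most
\[ (kd+1)^k\sqrt{(kd)!} \le (kd+1)^k\,k^{kd/2}\,d!^{\,k/2}. \]
There are at most two orderings of the legs.

Let $d_B$ be the number of children of $B$, so $\sum_B d_B = m+t-1$. Each hierarchy corresponds to $\prod_B d_B!$ plane trees with labeled leaves. So the factor $1/m!$ converts the sum over hierarchies into a sum, over unlabeled plane trees, of
\[ k^{k(m+t-1)/2}\prod_B (kd_B+1)^k\,d_B!^{\,k/2-1}. \]
There are at most $\binom{m+t}{t}^2 \le e^{O(\gamma m)}C^t$ such trees, since a tree is determined by its sequence of degrees in preorder. Using $i!\,j! \le (i+j-1)!$ for $i,j \ge 1$, we get
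\[ \prod_B(d_B-1)! \le (m-t)! \le m!\,(e/m)^t. \]
The remaining factors are polynomial in $d_B$, so each is at most $Ce^{\gamma d_B}$. Finally, $k/2-1 \ge 1/2$.
\end{proof}

\subsection{Putting it Together}

\begin{lemma}\label{lem:Sigma}
There are $c', C' > 0$, depending only on $k$ and $\gamma$, such that for $1 \le m \le c'n$,
\[ \Sigma_m \le C'\,n^{-q/2}\,e^{O(\gamma m)}\,r_0(m)^m. \]
\end{lemma}

\begin{proof}
Let $z \ge k/\gamma$ be a large constant, to be chosen below; the constants $C$ will not depend on it. A diagram has $E = (km-q-\Delta)/2$ edges, so at most $n^{(km-q)/2}$ lists $S$ satisfy $G \sim S$. This settles the case $m < z^{2k}$. Assume $m \ge z^{2k}$. Take $c'$ small enough that $n \ge z^4m$ and $3kmz \le \gamma n$.

Let $\pi(S)$ be the product over letters of $(o-1)!!$ for $o$ even and $o!!$ for $o$ odd, where $o$ is the number of occurrences of the letter in $S$. There are at most $\pi(S)$ diagrams $G \sim S$. By Cauchy--Schwarz,
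\[ \Sigma_m \le \frac1{m!}\sum_G\wt(G)H(G)^2\sum_{S \text{ linked}:\ G \sim S}\pi(S). \]
To bound the inner sum, label the legs first, and then the edges one at a time. A new letter has at most $n$ choices and leaves $\pi$ unchanged. Reusing a letter that has occurred $o$ times multiplies $\pi$ by at most $3o$, and these factors sum to at most $3km$. Each reuse merges at most two components, so a linked $S$ needs at least $\cc(G)-\Delta-2$ reuses. Giving each reuse an extra weight $z$, we find that the inner sum is at most
\[ z^{2+\Delta-\cc(G)}(n+3kmz)^E \le z^2\,e^{O(\gamma m)}\,n^{(km-q)/2}\cdot z^{-\Delta-\cc(G)}m^{-\Delta/2}. \]

Next, parts (i) and (iii) of Lemma~\ref{lem:fixed}, together with Cauchy--Schwarz, give
\[ H(G)^2 \le m^2e^{O(\gamma m)}\sum_{s,\ell}C^t\,m^\ell\,H_{s,\ell}(G). \]
By part (ii), every nonzero term satisfies
\[ \ell \le \frac t2+\frac{\Delta-[s-\cc(G)]_+}{2k} \qquad\text{and}\qquad \frac t2 \le s+\Delta. \]
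Since $m^{1/(2k)} \ge z$, it follows that
\[ m^\ell\,z^{-\Delta-\cc(G)}m^{-\Delta/2} \le m^{t/2}z^{-s-2\Delta} \le m^{t/2}z^{-t/2}z^{-\Delta}. \]
The factor $m^{t/2}$ is cancelled by Lemma~\ref{lem:average}, and we obtain
\[ \Sigma_m \le z^2m^2e^{O(\gamma m)}\,n^{(km-q)/2}\Big(\frac{k^{k/2}}{k!}\Big)^m m!^{\,k/2-1}\sum_{t \ge 1}\big(C/\sqrt z\big)^t. \]
Choose $z \ge 4C^2$, use $m! \le em(m/e)^m$, and absorb the powers of $m$ into $C'e^{O(\gamma m)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Combine Lemmas~\ref{lem:cert}, \ref{lem:linked}, and~\ref{lem:Sigma}, with $x = 1/(r-D)$. Choose $\gamma$, and then $c \le c'$, small enough that $e^{O(\gamma)}/(1-c) \le 1+\epsilon$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}: Upper Bound}

This section is independent of the previous one and reuses some symbols. Put $\lambda = 1/\beta$ and rescale so that $T = a_1^{\otimes k}+\lambda\sum_{j \ge 2}a_j^{\otimes k}$. Fix $\gamma \in (0,1/2)$ with
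\begin{equation}\label{eq:gamma}
(1+\gamma)(1-\gamma)^{1-k/2}(1-\epsilon) \le 1-\epsilon/2.
\end{equation}
Constants may depend on $k,\beta,\epsilon,\gamma$, and $n$ is assumed large. We say that we are in the \emph{low regime} if $D < \sqrt n$, and in the \emph{high regime} otherwise. Define
\[ \rho_b := \min\{D,\sqrt{bn}\}. \]
For $b \ge 1$, we have $\rho_b = D$ in the low regime and $\rho_b \ge \sqrt n$ in the high regime.

\subsection{Extrapolation}

We will combine networks of several sizes $d_i$, using a functional $\Lambda\phi = \sum_i c_i\phi(d_i)$. In the low regime, $\Lambda$ is evaluation at the odd number $d \in \{D-1,D\}$. In the high regime it is given by the next lemma.

\begin{lemma}\label{lem:filter}
In the high regime there are odd integers $d_i \in [(1-\gamma)D,D]$ and reals $c_i$, with $\sum_i c_i = 1$ and $\sum_i|c_i| \le e^{o(D)}$, such that the following holds. Let $1 \le s \le D/8$ and $-ks \le g \le s$. If $\phi$ is a rational function with $|\phi(z)| \le |z|^g$ for all complex $|z| \ge 4s$, then
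\[ |\Lambda\phi| \le C^s\rho_s^{\,g}. \]
\end{lemma}

\begin{proof}
Let $L = \lfloor D^2/n\rfloor$, so $1 \le L = o(D)$. Take $d_1,\ldots,d_L$ to be odd integers in the given range, in arithmetic progression with spacing at least $\gamma D/(2L)$. Set
\[ \Psi(z) := \prod_{i=1}^L\frac{e^{-z/d_i}}{1-z/d_i}, \qquad \tilde c_i := e^{-\sum_j d_i/d_j}\prod_{j \ne i}\frac{d_j}{d_j-d_i}. \]
Then $|\tilde c_i| \le (2L/\gamma)^{L-1}/((i-1)!\,(L-i)!) \le C^L$. Suppose $0 < \rho < \min_i d_i$, and $\phi$ is rational of degree less than $L$ with no pole in $\Re z \ge \rho$. Closing the contour to the right gives
\begin{equation}\label{eq:contour}
\frac1{2\pi \mathrm i}\int_{\Re z = \rho}\phi(z)\Psi(z)\frac{dz}{z} = \sum_i\tilde c_i\,\phi(d_i).
\end{equation}

We have $\Psi(z) = \EE e^{zW}$, where $W = \sum_i(E_i-1)/d_i$ and the $E_i$ are independent standard exponentials. Taking $\phi = 1$, Laplace inversion shows that $\sum_i\tilde c_i = \Pr(W>0)$. Since $\EE W = 0$ and $\EE W^4 \le 9(\EE W^2)^2$, Cauchy--Schwarz and H\"older give
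\[ \Pr(W>0) \ge \frac{(\EE|W|)^2}{4\,\EE W^2} \ge \frac{(\EE W^2)^2}{4\,\EE W^4} \ge \frac1{36}. \]
Let $c_i := \tilde c_i/\Pr(W>0)$. Then $\sum_i c_i = 1$ and $\sum_i|c_i| \le C^L = e^{o(D)}$.

If $s > L/16$, then $\rho_s \ge D/6$ and $C^L \le C^{16s}$. The claim follows from the triangle inequality, since $d_i \ge D/2 \ge 4s$.

If $s \le L/16$, use~\eqref{eq:contour} with $\rho = \rho_s = \sqrt{sn}$, which lies in $[4s,D/4]$. For $z = \rho+\mathrm i y$ we have $|\phi(z)| \le \rho^g(1+y^2/\rho^2)^{s/2}$. Also $e^{-x}/(1-x) \le e^{x^2}$ for $0 \le x \le 1/2$, so
\[ |\Psi(z)| \le e^{4L\rho^2/D^2}(1+y^2/D^2)^{-L/2} \le e^{4s}\Big(1+\frac{y^2}{4\rho^2}\Big)^{-(s+1)/2}. \]
The last step is Bernoulli's inequality with exponent $L/(s+1) \ge 1$, together with $L \ge D^2/(2n)$. The integrand is thus at most $C^s\rho^{g-1}(1+y^2/\rho^2)^{-1}$, whose integral is $\pi C^s\rho^g$.
\end{proof}

\subsection{Constructing the Polynomial}

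Let $d$ be odd, so that $E := (kd-q)/2$ is an integer. An \emph{array} of size $d$ is a map $w : [d]\times[k] \to [n]$ that uses each letter of $J$ once, and every other letter either twice or not at all. The number of arrays is
\[ \frac{(kd)!}{2^EE!}\,(n-q)_E. \]
Each row $v$ names a tensor entry $T_{w(v)}$. We view the rows as vertices and the repeated letters as edges. For $B \subseteq [d]$, let $\partial B$ be the set of letters that occur exactly once in the rows of $B$. A connected component $K$ is \emph{closed} if $\partial K = \emptyset$.

In the high regime, an array is \emph{admissible} if it has no loop, meaning that no row repeats a letter. In the low regime, it is \emph{admissible} if
\begin{itemize}
\item[(A1)] $|\partial B| \ge k$ whenever $1 \le |B| \le d/2$, and
\item[(A2)] $|\partial B\setminus J| \ge q$ whenever $\emptyset \ne B \ne [d]$.
\end{itemize}
Note that (A1) also rules out loops. With $K$ ranging over components and $w$ a uniform array of size $d$, define
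\[ f_w := \prod_K\Big(\prod_{v \in K}T_{w(v)} - (r-1)\lambda^{|K|}\,\One_{K\text{ closed}}\Big), \qquad F_d := \EE_w\big[\One_{w\text{ admissible}}\,f_w\big]. \]
Let $F := \sum_i c_iF_{d_i}$, a polynomial of degree at most $D$. Our estimator is a multiple of $F$.

Expanding each entry of $T$ gives
\begin{equation}\label{eq:expand}
f_w = \sum_{(B_*,B_2,\ldots,B_r)}\lambda^{d-|B_*|}\;a_1^{\partial B_*}\prod_{j=2}^r a_j^{\partial B_j}.
\end{equation}
The sum is over ordered partitions of $[d]$ in which no \emph{noise block} $B_2,\ldots,B_r$ contains a closed component; the subtracted constants remove exactly the other partitions. In particular, a nonempty noise block has nonempty boundary. Hence
\[ F = \kappa\,a_1^J + F^{\mathrm{noise}}, \qquad \kappa := \sum_i c_i\Pr(\text{an array of size $d_i$ is admissible}), \]
where $F^{\mathrm{noise}}$ collects the terms with $B_* \ne [d]$.

\subsection{Signal Term}

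For integers $b \ge 0$ and $0 \le h \le kb$, define
\[ \phi_{b,h}(d) := \frac{(d)_b}{(kd)_{kb}}\prod_{i=0}^{h-1}(kd-q-2i) \quad\text{for } d \ge b, \]
and set $\phi_{b,h}(d) = 0$ for $d < b$. This quantity is nonnegative and vanishes if $h > E$. As a rational function it has degree $g := b+h-kb$.

Let $\chi_{b,h}(d)$ be $\phi_{b,h}(d)$ times the probability that a uniform matching with $E-h$ pairs, on the positions of $d-b$ rows, has no loop. Put
\[ \Theta_{b,h} := \begin{cases}\phi_{b,h}(d) & \text{in the low regime,}\\ |\Lambda\chi_{b,h}| & \text{in the high regime.}\end{cases} \]

\begin{lemma}\label{lem:signal}
We have $\kappa = \Omega(1)$. Moreover, $\Theta_{b,h} \le C^b\rho_b^{\,g}$ for $1 \le b \le D/16$.
\end{lemma}

\begin{proof}
\emph{Low regime.} Every linear factor of $\phi_{b,h}(d)$ is within a factor $2$ of its leading term, which gives the bound on $\Theta_{b,h}$.

For $\kappa$, we use a classical fact: for fixed $k \ge 3$, the $k$-regular configuration model is simple and $k$-connected with probability tending to $e^{-(k^2-1)/4}$~\cite[Sections~2.4 and~7.6]{Boll}.

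If $k$ is even, joining the two positions with letters in $J$ produces a uniform $k$-regular configuration. When it is $k$-connected, (A1) and (A2) hold.

If $k$ is odd, let $v_0$ be the row containing the letter $1$. It has no loop with probability $1-o(1)$. Delete it, and join the partners of its other $k-1$ positions in consecutive pairs. The result is a uniform $k$-regular configuration on $d-1$ vertices. Suppose it is $k$-connected. Then at least $k$ edges of $w$ leave $B$ whenever $B\setminus\{v_0\}$ is a nonempty proper subset of these vertices. Exactly $k-1$ edges leave $\{v_0\}$ and its complement, and $|\partial\{v_0\}| = k$. So (A1) and (A2) hold again.

\emph{High regime.} We apply inclusion--exclusion to the loops. Let $\mathsf m(t)$ be the generating polynomial of the matchings of a $k$-element set, by number of pairs. Let $P_l(x)$ be the coefficient of $t^l$ in $\mathsf m(t)^x$, which is a polynomial in $x$ of degree $l$. Then $\phi_{b,h}(d)$ times the $l$th binomial moment of the number of loops equals
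\[ \phi^{(l)}(d) := P_l(d-b)\,\frac{(d)_b}{(kd)_{kb+2l}}\prod_{i=0}^{h+l-1}(kd-q-2i). \]
Let $|z| \ge 4(b+l)$. Cauchy's estimate, on a circle whose radius is a small constant times $l/|z|$, gives $|P_l(z-b)| \le (C|z|)^l/l!$. All the linear factors are within a factor $2$ of their leading terms. Hence
\begin{equation}\label{eq:phil}
|\phi^{(l)}(z)| \le C^{b+l}|z|^g/l!.
\end{equation}

Let $l_0 = \lfloor D/16\rfloor$. By the Bonferroni inequalities and~\eqref{eq:phil},
\[ \Big|\Lambda\chi_{b,h}-\sum_{l<l_0}(-1)^l\Lambda\phi^{(l)}\Big| \le \sum_i|c_i|\,\phi^{(l_0)}(d_i) \le \frac{C^DD^g}{l_0!}. \]
For $b \ge 1$ this error is $o(\rho_b^{\,g})$, because $(D/\rho_b)^g \le (D/b)^{b/2} \le e^D$. Also, Lemma~\ref{lem:filter} with $s = b+l$ gives
\[ |\Lambda\phi^{(l)}| \le C^{b+l}\rho_{b+l}^{\,g}/l!, \qquad\text{where}\qquad \rho_{b+l}^{\,g} \le \rho_b^{\,g}(1+l/b)^{b/2} \le \rho_b^{\,g}e^{l/2}. \]
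Summing over $l$ bounds $\Theta_{b,h}$.

Finally, $\kappa = \Lambda\chi_{0,0}$. For $b = h = 0$ the Bonferroni error is $o(1)$, and $|\Lambda\phi^{(l)}| \le C^l/l!$. For fixed $l \ge 1$ and $|z| \ge 4l$ we have
\[ \phi^{(l)}(z) = \frac{((k-1)/2)^l}{l!}+O_l(1/|z|). \]
Lemma~\ref{lem:filter} with $g=-1$ shows that $\Lambda$ sends the remainder to $O_l(n^{-1/2})$. By dominated convergence, $\kappa = e^{-(k-1)/2}+o(1)$.
\end{proof}

\subsection{Noise Term}

Consider a term of~\eqref{eq:expand} with $R \ge 1$ nonempty noise blocks, and renumber them $1,\ldots,R$. Let block $j$ have $b_j$ rows and boundary $U_j$ of size $u_j$. Put $b = \sum_j b_j$ and $u = \sum_j u_j$. Let $\iota$ be the number of letters of $J$ in $\bigcup_jU_j$. Among the other letters, let $x$ count those that lie in exactly one $U_j$, and let $y$ count those that lie in two. Thus $u = x+2y+\iota$. We also set
\[ h := (kb+x-\iota)/2, \qquad \tau_j := \min\{b_j,3\}. \]
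We call $(R,(b_j,u_j)_j,x,y,\iota)$ the \emph{profile} of the term. For admissible arrays, profiles have the following properties, which we assume from now on.
\begin{itemize}
\item[(P1)] $u_j = k$ if $b_j = 1$, $u_j \ge 2$ if $b_j = 2$, and $u_j \ge 1$ always. Hence $k-u_j \le (k-2)(\tau_j-1)$.
\item[(P2)] In the low regime, $u_j \ge k$ unless $b_j > d/2$, and $x \ge \iota$ unless $b = d$.
\end{itemize}

\begin{lemma}\label{lem:variance}
We have $\EE[(F^{\mathrm{noise}})^2] \le 2\sum_{\text{profiles}}\cT$, where
\[ \cT := \frac{r^R}{R!}\cdot\frac{u!}{x!\,y!\,2^y}\cdot\frac{\lambda^{2b}\,\Theta_{b,h}^2}{(n-q)_{x+y}}\prod_{j=1}^R\omega_j. \]
Here $\omega_j = (1+\gamma)k!$ if $b_j = 1$, and $\omega_j = Cb_j^2\,k^{kb_j}\,b_j!^{\,k-2}\binom{kb_j}{u_j}$ otherwise.
\end{lemma}

\begin{proof}
A character in~\eqref{eq:expand} is determined by the $R$ noise components involved and the sets $U_j$, because $\partial B_*$ is the symmetric difference of $J$ and the $U_j$. Distinct characters are orthonormal. We compute the coefficient of one character.

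Given $(b_j)$, there are $(d)_b/\prod_j b_j!$ partitions of the rows. Block $j$ has $e_j = (kb_j-u_j)/2$ internal edges. There are $(kb_j)!/(2^{e_j}e_j!)$ ways to place its boundary letters and match its other positions. The same formula applies to $B_*$, which has $d-b$ rows and $E-h$ internal edges. The internal edges of all blocks can then be labeled in $(n-q-x-y)_{E-x-y}$ ways. Dividing by the number of arrays, the coefficient in $F_d$, before imposing any restrictions, is
\[ \frac1{(n-q)_{x+y}}\sum_{(b_j)}\lambda^b\,\phi_{b,h}(d)\prod_j\frac{(kb_j)!}{b_j!\,2^{e_j}e_j!}. \]

In the low regime all terms are nonnegative, so this is an upper bound. In the high regime the restrictions act block by block. They replace $\phi_{b,h}$ by $\chi_{b,h}$, and they multiply the $j$th factor by a number in $[0,1]$ that does not depend on $d$. So in both regimes, the absolute value of the coefficient in $F$ is at most the displayed sum, with $\Theta_{b,h}$ in place of $\phi_{b,h}(d)$ and restricted by (P1) and (P2).

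We square this bound and apply Cauchy--Schwarz with weights $\prod_j\pi(b_j)$, where $\pi(1) = 1$ and $\pi(i) = \gamma/i^2$ for $i \ge 2$. These weights sum to at most $(1+\gamma)^R$. The number of characters with given $R,(u_j),x,y,\iota$ is at most
\[ \frac{r^R}{R!}\cdot2\cdot\frac{(n-q)_{x+y}}{x!\,y!}\cdot\frac{u!}{2^y\prod_ju_j!}. \]
Finally, $(2^ee!)^2 \ge (2e)!$ gives
\[ \frac1{u_j!}\Big(\frac{(kb_j)!}{b_j!\,2^{e_j}e_j!}\Big)^2 \le \frac{(kb_j)!}{b_j!^{\,2}}\binom{kb_j}{u_j}. \]
The right side is $k!$ when $b_j = 1$. In general we use $(kb_j)! \le k^{kb_j}b_j!^{\,k}$.
\end{proof}

We split the sum according to $b$. Constants can be lost when $b$ is small, but not when it is comparable to $D$.

\begin{lemma}\label{lem:small}
There is a constant $\eta > 0$ such that the profiles with $b \le \eta D$ contribute $o(1)$.
\end{lemma}

\begin{proof}
Let $\eta \le 1/16$ and write $\rho = \rho_b$. By Lemma~\ref{lem:signal}, $\Theta_{b,h}^2 \le C^b\rho^{-(k-2)b+x-\iota}$. We also have
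\[ \frac{u!}{x!\,y!\,2^y} \le C^bb^y, \qquad (n-q)_{x+y} \ge (n/2)^{x+y}, \qquad \frac1{R!} \le e^bb^{-R}, \qquad \omega_j \le C^{b_j}b_j^{(k-2)b_j}. \]
Next, $\rho^{x-\iota}b^yn^{-x-y} \le (b/n)^{u/2}$. This follows from $\rho \le \sqrt{bn}$, together with $x \ge \iota$ in the low regime or $\rho \ge \sqrt n$ in the high regime. Since $r \le Cn^{k/2}D^{k/2-1}$, we obtain
\[ \cT \le C^b\prod_j\frac rb\Big(\frac bn\Big)^{u_j/2}\Big(\frac{b_j}\rho\Big)^{(k-2)b_j} \le C^b\prod_j\Big(\frac nb\Big)^{(k-u_j)/2}\Big[\sqrt{Db}\,\Big(\frac{b_j}{\rho}\Big)^{b_j}\Big]^{k-2}. \]

We claim that $(n/b)^{(k-u_j)/2} \le \rho^{(k-2)(\tau_j-1)}$. This is trivial if $u_j \ge k$. Otherwise (P2) puts us in the high regime, where it follows from $n \le \rho^2$ and (P1).

Let $\sigma := \sqrt{Db}/\rho = \max\{b/D,\,D/n\}^{1/2} \le 1$, and note that $b_j/\rho \le \sigma$. The $j$th factor is at most
\[ \big[\sigma\,b_j^{\tau_j}(b_j/\rho)^{b_j-\tau_j}\big]^{k-2} \le C^{b_j}\sigma^{1+b_j-\tau_j} \le C^{b_j}\sigma^{b_j/3}. \]
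There are at most $C^b$ profiles with a given $b$. So the total is at most
\[ \sum_{1 \le b \le \eta D}\big(C\max\{b/D,\,D/n\}^{1/6}\big)^b, \]
where $C$ does not depend on $\eta$. Choose $\eta$ with $C\eta^{1/6} \le 1/2$, and apply dominated convergence.
\end{proof}

\begin{lemma}\label{lem:large}
For any fixed $\eta > 0$, the profiles with $b > \eta D$ contribute $o(1)$.
\end{lemma}

\begin{proof}
Since $\Theta_{b,h}^2 \le e^{o(D)}\sum_i\phi_{b,h}(d_i)^2$, we may fix $d = d_i$, replace $\Theta_{b,h}$ by $\phi_{b,h}(d)$, and aim for a bound $e^{-\Omega(D)}$. We may assume $b \le d$ and $h \le E$. Set
\[ \xi := \sqrt{kD/n} = o(1), \qquad \zeta := n^{q/(2D)}. \]
The hypothesis $\beta^D \ge n^k$ gives $\zeta \le \beta^{1/4}$.

\emph{Step 1: removing $x,y,\iota$.} We use the bounds
\[ \prod_{i<h}(kd-q-2i)^2 \le (kd)_{2h} \le (kd)_{kb}\,(kD)^x, \qquad (kd)_{kb} \ge \frac{k^{kb}(d)_b^{\,k}}{(kd+1)^k}, \]
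\[ \frac{u!}{y!\,2^y} \le \sqrt{u!}\,(kD)^{(x+\iota)/2}, \qquad (n-q)_{x+y} \ge e^{-o(D)}\,n^{(u+x-\iota)/2}. \]
The second holds because the central multinomial coefficient is the largest one. Together they give
\[ \frac{u!}{x!\,y!\,2^y}\cdot\frac{\phi_{b,h}(d)^2}{(n-q)_{x+y}} \le e^{o(D)}\,k^{-kb}(d)_b^{\,2-k}\sqrt{u!}\,n^{-u/2}\cdot\frac{(kD)^{3x/2}}{x!}\,n^{(\iota-x)/2}. \]
If $x \ge \iota$, the part after the dot is at most $D^{O(1)}e^{kD\xi} = e^{o(D)}$. If $x < \iota$, it is at most $D^{O(1)}n^{q/2}$. In the high regime this is again $e^{o(D)}$. In the low regime, (P2) forces $b = d \ge D-1$, so $n^{q/2} \le C\zeta^b$. There are only $D^{O(1)}$ triples $(x,y,\iota)$. So, up to a factor $e^{o(D)}$, it remains to sum
\[ \frac{r^R}{R!}\,(\zeta\lambda^2)^b\,k^{-kb}(d)_b^{\,2-k}\sqrt{u!}\;n^{-u/2}\prod_j\omega_j. \]

\emph{Step 2: blocks with one row.} Suppose $R_1$ blocks have $b_j = 1$, and the other $R'$ blocks have $b' = b-R_1$ rows in total. Summing over which blocks have one row turns $1/R!$ into $1/(R_1!\,R'!)$. We have
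\[ \sqrt{u!} \le k^{kR_1/2}R_1!^{\,k/2}(kD)^{(u-kR_1)/2}, \qquad (d)_b \ge (d)_{R_1}\,b'!, \qquad (d)_{R_1}^2 \ge R_1!\,(d/e)^{R_1}. \]
Therefore each term is at most $A_1A_2$, where
\[ A_1 = \Big(\frac{(1+\gamma)\,r\,\zeta\lambda^2}{r_0(d)}\Big)^{R_1}, \qquad A_2 = \frac1{R'!}\Big(\frac{\prod_j b_j!}{b'!}\Big)^{k-2}\prod_jCb_j^2(\zeta\lambda^2)^{b_j}\binom{kb_j}{u_j}\,r\xi^{u_j}. \]
From here on, $j$ ranges over the $R'$ larger blocks. Since $r \le (1-\epsilon)\,r_0(D)/(\zeta\lambda^2)$ and $d \ge (1-\gamma)D$, condition~\eqref{eq:gamma} gives $A_1 \le (1-\epsilon/2)^{R_1}$. This is where the exact threshold enters.

\emph{Step 3: larger blocks.} We have $\prod_jb_j!/b'! \le \prod_jb_j^3\big/(\sum_j\tau_j)!$. Let $Z = D/\log D$, and apply $1/m! \le e^ZZ^{-m}$ to $m = R'$ and to $m = \sum_j\tau_j$. This gives
\[ A_2 \le e^{o(D)}\prod_jCb_j^{3k}\,\lambda^{7b_j/4}\binom{kb_j}{u_j}\cdot r\xi^{u_j}Z^{-1-(k-2)\tau_j}. \]
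Note that $r\xi^k \le CD^{k-1}$. We claim that
\[ r\xi^{u_j} \le C\,D^{k-1+(k-2)(\tau_j-1)/2}\,\beta^{b_j}\,\xi^{[u_j-k]_+}. \]
This is clear if $u_j \ge k$. If $u_j < k$ in the high regime, it follows from $\xi^{-1} \le \sqrt D$ and (P1). If $u_j < k$ in the low regime, (P2) gives $b_j \ge D/2$, and so $\xi^{-k} \le n^{k/2} \le \beta^{b_j}$.

Since $\tau_j \ge 2$, the powers of $D$ and $Z$ combine to
\[ D^{-(k-2)(\tau_j-1)/2}(\log D)^{O(1)} \le D^{-1/3}. \]
Also $\sum_{u_j}\binom{kb_j}{u_j}\xi^{[u_j-k]_+} \le Cb_j^ke^{k\xi b_j}$. So the $j$th factor, summed over $u_j$, is at most
\[ CD^{-1/3}\,b_j^{4k}\,e^{k\xi b_j}\lambda^{3b_j/4} \le CD^{-1/3}\lambda^{b_j/2}. \]

\emph{Step 4: summation.} Let $\sigma_0 := \max\{1-\epsilon/2,\lambda^{1/4}\} < 1$. Since $R_1+b' > \eta D$ and $R_1 \le D$, the total is at most
\[ e^{o(D)}\,\sigma_0^{\eta D}\sum_{R' \ge 0}\Big(CD^{-1/3}\sum_{i \ge 2}\lambda^{i/4}\Big)^{R'} = e^{-\Omega(D)}. \qedhere \]
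\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The polynomial $f = F/\kappa$ has degree at most $D$, and
\[ \EE[(f-a_1^J)^2] = \kappa^{-2}\,\EE[(F^{\mathrm{noise}})^2]. \]
Lemma~\ref{lem:signal} gives $\kappa = \Omega(1)$. Lemmas~\ref{lem:variance}, \ref{lem:small}, and~\ref{lem:large} give $\EE[(F^{\mathrm{noise}})^2] = o(1)$.
\end{proof}

\end{document}
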